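\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\begin{document}

\title[Grover search with a noisy oracle]{Grover search with a noisy oracle: absence of a noise threshold and sharp exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

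\begin{abstract}
We study quantum search when every qubit leaving the oracle suffers independent noise. A polynomial speedup turns out to be possible if and only if the noise does not completely destroy the coherence between $\ket0$ and $\ket1$. For depolarizing noise this raises the known tolerable rate from $5.1\cdot10^{-4}$ to every rate below $3/4$. On the other hand, the full quadratic speedup is lost at every positive rate. We find the exact exponent of the query complexity for rates in $[0.088,3/4)$, and its asymptotics as the rate tends to zero.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

Grover's algorithm \cite{Gr} finds one marked item among $N=2^n$ with $O(\sqrt N)$ calls to an oracle, and this is optimal \cite{BBBV}. The known gates of the algorithm can be protected by error correction. The oracle is unknown and cannot be protected in the same way. This leads to the problem of how much of the speedup is left when the oracle is noisy.

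For a long time the answers were mostly negative. Regev and Schiff \cite{RS} proved that $\Omega(N)$ calls are needed if the oracle fails to act with constant probability. Rosmanis \cite{Ro1} obtained the same conclusion when the whole query register is dephased or depolarized with constant probability; see \cite{ARS} for generalizations. He also proved it for a qubit that is subject to depolarizing noise both before and after each call, and observed that noise on a single qubit on one side of the call is harmless \cite{Ro2}. Computers in which all gates are noisy were treated in \cite{CCHL}.

Recently Shen and Choi \cite{SC} discovered that the situation changes when all qubits are depolarized independently after each call. Their method of oracle distillation gives a polynomial speedup when the error probability $p$ per qubit is below $5.1\cdot10^{-4}$, with an exponent that tends to $1/2$ as $p\to0$. They note that this threshold belongs to their protocol, and that the advantage might survive at higher rates. Their lower bound concerns distillation protocols that satisfy Knill--Laflamme conditions, and not arbitrary search algorithms. Thus the true threshold was unknown, as was the best exponent at a given rate.

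In this paper we solve the threshold problem for arbitrary one-qubit noise. If each qubit passes through a channel $\Phi$ after each call, then a polynomial speedup is possible {\it if and only if} $\Phi(\ket0\bra1)\ne0$ (Theorem \ref{main} and Corollary \ref{class}). For depolarizing noise this covers every $p<3/4$, including the rates $p\ge1/2$ at which the channel breaks entanglement. At $p=3/4$ the output of the oracle is maximally mixed.

We also obtain a lower bound for all algorithms. It shows that under depolarizing noise the exponent exceeds $1/2$ for every $p>0$. For $0.088\le p<3/4$ the bounds meet, and the complexity is $N^{\alpha(p)+o(1)}$ with an explicit $\alpha(p)$ (Theorem \ref{expo}). For $p<0.088$ we do not determine the exponent exactly, but we prove that it equals
$$
\frac12+(1+o(1))\,\frac{\log\log(1/p)}{4\log(1/p)}\qquad\text{as }p\to0
$$
(Theorem \ref{small}).

All these results concern the number of calls. The algorithm of \S\,\ref{upper} uses a memory of size polynomial in $N$, and we make no claim about its gate complexity.

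\section{\bf Noisy oracles and their environments}

This section describes the model and collects the operator inequalities used below.

All Hilbert spaces are finite-dimensional, and $\|\cdot\|_1$, $\|\cdot\|_2$ are the trace norm and the Hilbert--Schmidt norm. A {\it state} is a positive operator of trace one. We write $\log$ for the logarithm to base 2, $h$ for the binary entropy, and $C$ for absolute constants.

Let $G=\Z_2^n$ and $N=2^n$. The oracle that marks $w\in G$ acts on the {\it index register} $\ell^2(G)$ and the {\it response qubit} $\mathbb C^2$ by
$$
O_w\ket{x,b}=(-1)^{b\,[x=w]}\ket{x,b}.
$$
A {\it call} consists of $O_w$ followed by a known channel $\Lambda$ on the index register. Between calls an algorithm may apply arbitrary noiseless operations independent of $w$. We denote by $Q(\Lambda)$ the least $T$ such that some algorithm with at most $T$ calls outputs $w$ with probability at least $2/3$, for every $w$.

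Our algorithms make calls of two kinds. In calls of the first kind the response qubit is set to $\ket1$ and is discarded afterwards, so that $O_w$ acts as
$$
S_w\df I-2\ket w\bra w.
$$
Calls of the second kind {\it check} a classical candidate $x$: the response qubit enters in the state $\ket+$ and leaves in the state $\ket-$ exactly when $x=w$. In particular, $Q(\Lambda)\le N$.

In \cite{SC} the response qubit is noisy as well. This does not affect any exponent in this paper. Lower bounds remain true because an algorithm can add this noise itself. As for upper bounds, suppose that the response qubit passes through a channel $\Phi$ with $\Phi(\ket0\bra1)\ne0$. Calls of the first kind are unchanged. For a suitable $\varphi$, the two vectors $2^{-1/2}(\ket0\pm e^{i\varphi}\ket1)$ are sent by $\Phi$ to different states. Hence a check can be made with error at most $1/(10\,CN)$ by $O_\Phi(n)$ calls, and the upper bounds grow by a factor $O_\Phi(n)$ only.

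Let $V:\ell^2(G)\to\ell^2(G)\otimes\cE$ be a Stinespring isometry of $\Lambda$. Each call uses a fresh copy of the {\it environment} $\cE$, to which the algorithm has no access. We denote by $\s_x$ the reduced state of $V\ket x$ on $\cE$ and put
$$
\s\df\frac1N\sum_{x\in G}\s_x.
$$

Our main example is {\it Pauli noise}. Let $\chi_s(x)=(-1)^{s\cdot x}$, $X^a\ket x=\ket{x+a}$ and $Z^s\ket x=\chi_s(x)\ket x$. Given a probability distribution $q$ on $G\times G$, the channel $\Lambda_q$ applies $X^aZ^s$ with probability $q(a,s)$. In this case we take $\cE=\ell^2(G\times G)$ and
\begin{equation}\label{dil}
V\ket x=\sum_a\ket{x+a}\otimes\ket a\otimes e_x^a,\qquad
e_x^a\df\sum_s\sqrt{q(a,s)}\,\chi_s(x)\ket s.
\end{equation}
Then $\s_x=\bigoplus_a\ket{e_x^a}\bra{e_x^a}$, and $\s$ is diagonal with entries $q(a,s)$.

For each $a$, list the elements $s\in G$ in nonincreasing order of $q(a,s)$, breaking ties arbitrarily. The position of $s$ in this list is its {\it rank} $r(a,s)\in\{1,\dots,N\}$. We regard $r$ as a random variable under $q$. It is the number of guesses needed to find the phase error when the bit error is known.

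For positive operators $\rho$ and $\tau$, put
$$
d(\rho,\tau)\df\|\rho^{1/2}-\tau^{1/2}\|_2.
$$
The inequalities of Powers--St\o rmer \cite{PS} and Araki--Yamagami \cite{AY} say that
\begin{equation}\label{PSAY}
d(\rho,\tau)^2\le\|\rho-\tau\|_1\qquad\text{and}\qquad
d(AA^*,BB^*)\le\sqrt2\,\|A-B\|_2.
\end{equation}
For states we have $d(\rho,\tau)^2=2-2\tr\rho^{1/2}\tau^{1/2}$, and the last trace is jointly concave in $(\rho,\tau)$, see \cite{Li}. Therefore the distance between two states does not increase when both are averaged over the same family of unitary conjugations. It does not change when both are tensored with the same state.

Finally, the {\it canonical purification} of a state $\rho$ is the vector $\widehat\rho\df\sum_i\ket i\otimes\rho^{1/2}\ket i$. It satisfies $\la\widehat\rho,\widehat\tau\ra=1-\frac12d(\rho,\tau)^2$. Any purification of $\rho$ can be carried to $\widehat\rho$ by an isometry acting on the purifying factor alone, provided that we enlarge the target space.

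\section{\bf Shuffled calls and upper estimates for the query complexity}
\label{upper}

The algorithm of \cite{SC} turns many noisy calls into one almost perfect call. Here we spend only two noisy calls on each Grover step. We run $K$ searches side by side and shuffle their queries, in superposition, with $K$ decoys. The environment learns a great deal from each call, but very little about any one of the searches.

Hiding a message among decoys is the idea of the shuffle model of differential privacy, see \cite{BBGN}. Its quantum counterpart is the convex split lemma of \cite{ADJ}. Recovery by a change of purification is a standard device in approximate error correction, see \cite{SW}.

\begin{thm}\label{main}
Let $\Phi$ be a channel on one qubit and let $\varkappa\df\|\Phi(\ket0\bra1)\|_1$. Then
$$
Q(\Phi^{\otimes n})\le C\,N^{2/3}\big(1+\sqrt{1-\varkappa^2}\,\big)^{n/3}.
$$
In particular, if $\varkappa>0$, then $Q(\Phi^{\otimes n})\le CN^\alpha$ for some $\alpha<1$ that depends only on $\Phi$.
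\end{thm}

For Pauli noise, with arbitrary correlations between the qubits, there is a more precise estimate.

\begin{thm}\label{pauli}
For every distribution $q$ and every positive integer $K$,
$$
Q(\Lambda_q)\le C\Big(\sqrt{NK}+N\,\EE\min\Big\{1,\frac{r-1}K\Big\}\Big).
$$
\end{thm}

Both theorems will be deduced from the following one.

\begin{thm}\label{gen}
Let $\Lambda$ be a channel on the index register, let $K$ be a positive integer and let $\e\ge0$. Suppose that for each $v\in G$ there is a self-adjoint operator $L_v$ on $\cE$ such that
\begin{equation}\label{hyp}
\tr\s L_v=0,\qquad\|\s_v-\s-L_v\s-\s L_v\|_1\le2\e,\qquad\tr L_v\s L_v\le K\e.
\end{equation}
Then $Q(\Lambda)\le C(\sqrt{NK}+N\e)$.
\end{thm}

\Pf Since $Q(\Lambda)\le N$, we may assume that $K\le N/4$. The algorithm keeps $K$ search registers with basis $\ket\bv$, $\bv=(v_1,\dots,v_K)\in G^K$. Each of them starts in the uniform superposition $\psi\df N^{-1/2}\sum_x\ket x$.

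Let us describe one round. In fresh registers we prepare the uniform superposition of all pairs $(\bz,\pi)$, where $\bz\in G^K$ and $\pi$ is a permutation of $2K$ elements. Let $(x_1,\dots,x_{2K})$ be the string $(\bv,\bz)$ permuted by $\pi$. We write $x_1,\dots,x_{2K}$ into $2K$ further registers and make a call of the first kind on each of them. The product of the $2K$ signs does not depend on $\pi$. Hence the result is
$$
\ket\bv\mapsto S_w^{\otimes K}\ket\bv\otimes\Omega^w_\bv,
$$
where
$$
\Omega^w_\bv\df\frac1{\sqrt{N^K(2K)!}}\sum_{\bz,\pi}(-1)^{\#\{i:\,z_i=w\}}
\ket{\bz,\pi}\otimes V\ket{x_1}\otimes\cdots\otimes V\ket{x_{2K}}.
$$
Let $\Omega_\bv$ be the same sum without the signs. A random $\bz$ contains $w$ with probability at most $K/N$, and so $\|\Omega^w_\bv-\Omega_\bv\|\le2\sqrt{K/N}$. The reduced state of $\Omega_\bv$ on $\cE^{\otimes2K}$ is
$$
\rho_\bv\df\operatorname{Sym}\big(\s_{v_1}\otimes\cdots\otimes\s_{v_K}\otimes\s^{\otimes K}\big),
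$$
where $\operatorname{Sym}$ denotes the average over all permutations of the tensor factors.

All the remaining factors of $\Omega_\bv$ belong to the algorithm. Thus there are isometries $R_\bv$ on these factors, with a common target space and independent of $w$, such that $R_\bv\Omega_\bv=\widehat\rho_\bv$. We apply $R_\bv$ controlled on $\bv$ and never touch these registers again. Then we apply $2\ket\psi\bra\psi-I$ to each search register. In terms of the Grover iterate $W\df(2\ket\psi\bra\psi-I)S_w$, the whole round is the isometry
\begin{equation}\label{round}
\ket\bv\mapsto W^{\otimes K}\ket\bv\otimes\xi_\bv,
\end{equation}
where $\xi_\bv=R_\bv\Omega^w_\bv$ is a unit vector with $\|\xi_\bv-\widehat\rho_\bv\|\le2\sqrt{K/N}$.

Call $\bv$ and $\bv'$ {\it neighbors} if they differ in exactly one coordinate. The analysis rests on two lemmas. The first is a form of the convex split lemma; related bounds can be found in \cite{LY} and \cite{CG}.

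\begin{lem}\label{split}
Suppose that \eqref{hyp} holds, and let $\tau_v\df\operatorname{Sym}(\s_v\otimes\s^{\otimes K})$. Then $d(\tau_v,\s^{\otimes(K+1)})^2\le10\e$.
\end{lem}

\begin{lem}\label{par}
Let $\xi_\bv$, $\bv\in G^K$, be unit vectors such that $|1-\la\xi_\bv,\xi_{\bv'}\ra|\le\gamma$ for all neighbors $\bv,\bv'$. Let $t\ge0$ be an integer with $9t\gamma\le1$ and $3K(2t+1)^2\le N$. Apply \eqref{round} $t$ times to $\psi^{\otimes K}$ and measure the search registers. Then at least one of them contains $w$ with probability at least $K(2t+1)^2/(6N)$.
\end{lem}

Their proofs are postponed until the theorem has been derived from them.

Suppose that $\bv$ and $\bv'$ differ only in the coordinate $j$. We have $\rho_\bv=\operatorname{Sym}(\tau_{v_j}\otimes\bigotimes_{i\ne j}\s_{v_i})$, and similarly for $\bv'$. By Lemma \ref{split} and the triangle inequality,
$$
d(\rho_\bv,\rho_{\bv'})^2\le d(\tau_{v_j},\tau_{v'_j})^2\le40\e.
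$$
Consequently,
$$
|1-\la\xi_\bv,\xi_{\bv'}\ra|\le\gamma\df20\e+4\sqrt{K/N}.
$$
Put $t=\lfloor1/(9\gamma)\rfloor$. Then $(2t+1)\sqrt{K/N}\le\frac1{18}+\frac12<3^{-1/2}$, so Lemma \ref{par} applies.

A run of $t$ rounds, followed by a check of the $K$ measured values, costs $K(2t+1)$ calls. We make $\lceil12N/(K(2t+1)^2)\rceil$ independent runs. They find $w$ with probability at least $1-e^{-2}$, and the total number of calls is at most
$$
\frac{13N}{2t+1}\le117\,N\gamma.\quad\bl
$$

\medskip

{\bf Proof of Lemma \ref{split}.} Put $\Sigma=\s^{\otimes(K+1)}$. Let $L$ be the arithmetic mean of the $K+1$ operators that act as $L_v$ on one factor and as the identity on the others. Since $\tr\s L_v=0$, the cross terms in $\tr L\Sigma L$ vanish, and
$$
\|L\Sigma^{1/2}\|_2^2=\tr L\Sigma L=\frac{\tr L_v\s L_v}{K+1}\le\e.
$$
Let $\tau'=(I+L)\Sigma(I+L)$. Then
$$
\tau_v-\tau'=\operatorname{Sym}\big((\s_v-\s-L_v\s-\s L_v)\otimes\s^{\otimes K}\big)-L\Sigma L,
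$$
whence $\|\tau_v-\tau'\|_1\le3\e$. The first inequality in \eqref{PSAY} gives $d(\tau_v,\tau')\le\sqrt{3\e}$. The second, with $A=(I+L)\Sigma^{1/2}$ and $B=\Sigma^{1/2}$, gives $d(\tau',\Sigma)\le\sqrt{2\e}$. Finally, $(\sqrt3+\sqrt2)^2<10$. $\bl$

\medskip

{\bf Proof of Lemma \ref{par}.} The joint state of the registers need not stay close to the noiseless one, so we look at one or two registers at a time.

Let $\Psi_i$ be the state vector after $i$ rounds, and let $P_j$ be the projection $P=\ket w\bra w$ on register $j$. Put $\beta_i=(2i+1)/\sqrt N$ and $\beta=\beta_t$. The projections $P_j$ commute with the map $\ket\bv\mapsto\ket\bv\otimes\xi_\bv$, and $\|PW-WP\|\le2/\sqrt N$. Hence, for $j\ne k$,
\begin{align*}
\|P_j\Psi_{i+1}\|&\le\|P_j\Psi_i\|+\frac2{\sqrt N},\\
\|P_jP_k\Psi_{i+1}\|&\le\|P_jP_k\Psi_i\|+\frac2{\sqrt N}\big(\|P_j\Psi_i\|+\|P_k\Psi_i\|\big)+\frac4N.
\end{align*}
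By induction,
\begin{equation}\label{apr}
\|P_j\Psi_i\|\le\beta_i\qquad\text{and}\qquad\|P_jP_k\Psi_i\|\le\beta_i^2.
\end{equation}

Now fix $j$, and let $\varrho_i$ be the reduced state of $\Psi_i$ on register $j$. Write $\Psi_i=\sum_\bv\ket\bv\otimes f_\bv$. The entry $\varrho_i(x,y)$ is the sum of $\la f_{\bv'},f_\bv\ra$ over the pairs $\bv,\bv'$ that have $v_j=x$, $v'_j=y$ and agree elsewhere. Attaching the vectors $\xi_\bv$ multiplies each term by $\la\xi_{\bv'},\xi_\bv\ra$. Therefore
$$
\varrho_{i+1}=W(\varrho_i+\Delta_i)W^*,
$$
where $\Delta_i$ has zero diagonal and, by the Cauchy--Schwarz inequality,
$$
|\Delta_i(x,y)|\le\gamma\,\varrho_i(x,x)^{1/2}\varrho_i(y,y)^{1/2}.
$$
Let $u=(N-1)^{-1/2}\sum_{x\ne w}\ket x$. The last estimate and \eqref{apr} imply that
$$
\bra w\Delta_i\ket w=0,\qquad|\bra w\Delta_i\ket u|\le\gamma\beta_i,\qquad|\bra u\Delta_i\ket u|\le\gamma.
$$

On the span of $u$ and $\ket w$, the operator $W$ is the rotation by $2\vartheta$, where $\sin\vartheta=N^{-1/2}$. Thus $W^{-k}\ket w=\cos(2k\vartheta)\ket w+\sin(2k\vartheta)u$, and $|\sin(2k\vartheta)|\le\beta$ for $0\le k\le t$. It follows that
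\begin{align*}
\varrho_t(w,w)&=\sin^2((2t+1)\vartheta)+\sum_{i<t}\bra wW^{t-i}\Delta_iW^{i-t}\ket w\\
&\ge\sin^2((2t+1)\vartheta)-3t\gamma\beta^2.
\end{align*}
Since $\beta\le1$, we have $\beta\le(2t+1)\vartheta\le\pi/2$, and so $\sin((2t+1)\vartheta)\ge\sin\beta\ge\frac56\beta$. Hence $\varrho_t(w,w)\ge\beta^2/3$. By Bonferroni's inequality and \eqref{apr}, the probability in question is at least
$$
\frac{K\beta^2}3-\frac{K^2\beta^4}2\ge\frac{K\beta^2}6.\quad\bl
$$

\medskip

{\bf Proof of Theorem \ref{main}.} Let $V_1$ be a Stinespring isometry of $\Phi$, and let $\zeta_0,\zeta_1$ be the reduced states of $V_1\ket0$, $V_1\ket1$ on its environment. Shrinking the environment, we may assume that $\zeta=(\zeta_0+\zeta_1)/2$ is invertible. For $V=V_1^{\otimes n}$ we have $\s_v=\zeta_{v_1}\otimes\cdots\otimes\zeta_{v_n}$ and $\s=\zeta^{\otimes n}$.

The operators $B_b=\frac12\zeta^{-1/2}\zeta_b\zeta^{-1/2}$ are positive and satisfy $B_0+B_1=I$. Put $\delta=\tr B_0\zeta_1=\tr B_1\zeta_0$. The operator $\Phi(\ket0\bra1)$ is a partial trace of $\sum_bB_b^{1/2}V_1\ket0\bra1V_1^*B_b^{1/2}$, and each of the two terms has trace norm $\sqrt{\delta(1-\delta)}$. Hence $\varkappa^2\le1-(1-2\delta)^2$, and for $b=0,1$,
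$$
\tr\big[(\zeta_b\zeta^{-1/2})^2\big]=2(1-\delta)\le M\df1+\sqrt{1-\varkappa^2}.
$$

In an eigenbasis of $\s$, with eigenvalues $\lambda_i$, define $L_v$ by its entries $(\s_v-\s)_{ij}/(\lambda_i+\lambda_j)$. Then $L_v\s+\s L_v=\s_v-\s$, and so $\tr\s L_v=0$. Moreover,
$$
\tr L_v\s L_v=\sum_{i,j}\frac{|(\s_v-\s)_{ij}|^2}{2(\lambda_i+\lambda_j)}
\le\sum_{i,j}\frac{|(\s_v-\s)_{ij}|^2}{\sqrt{\lambda_i\lambda_j}}
=\tr\big[(\s_v\s^{-1/2})^2\big]-1\le M^n.
$$
Now apply Theorem \ref{gen} with $K=\lceil N^{1/3}M^{2n/3}\rceil$ and $\e=M^n/K$. $\bl$

\medskip

{\bf Proof of Theorem \ref{pauli}.} Put $\e=\EE\min\{1,(r-1)/K\}$. We take $L_v$ to be block diagonal with respect to $a$. In the block $a$, its $(s,s')$ entry is
$$
\frac{\sqrt{q(a,s)q(a,s')}\;\chi_{s+s'}(v)}{q(a,s)+q(a,s')}
$$
if $s\ne s'$, the denominator is positive, and at least one of $s,s'$ has rank at most $K$. All other entries are zero. In particular, $\tr\s L_v=0$.

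Let $\Pi$ be the coordinate projection onto $\{r>K\}$. Then
$$
\s_v-\s-L_v\s-\s L_v=\Pi(\s_v-\s)\Pi,
$$
and the trace norm of this operator is at most $2\PP(r>K)\le2\e$.

Next, an unordered pair $\{s,s'\}$ as above contributes to $\tr L_v\s L_v$ the amount $q(a,s)q(a,s')/(q(a,s)+q(a,s'))$. This is at most $q(a,s)$, where $s$ is the member of larger rank. A given $s$ is the member of larger rank in at most $\min\{K,r(a,s)-1\}$ pairs. Thus $\tr L_v\s L_v\le K\e$, and Theorem \ref{gen} applies. $\bl$

\section{\bf The converse: lower estimates for arbitrary algorithms}

Here we show that the rank $r$ also controls the query complexity from below. As in \cite{RS} and \cite{ARS}, the computation with no marked item is compared with a subnormalized vector. In our case this vector is obtained by damping each environment with a test that detects the query $w$.

\begin{thm}\label{low}
For every distribution $q$ and every positive integer $K$,
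$$
Q(\Lambda_q)+1\ge\frac1{30}\min\big\{\sqrt{NK},\;N\,\PP(r\ge K)\big\}.
$$
\end{thm}

\Pf Put $T=Q(\Lambda_q)+1$ and $\e=\PP(r\ge K)$. We may assume that $\e>0$. The algorithm enters the argument only through the next lemma, which is proved afterwards.

\begin{lem}\label{test}
Let $Y=\bigoplus_aY_a$ be a block diagonal operator on $\cE$ such that $0\le Y\le I$ and $\tr Y\s_0>0$. Then
$$
\frac1{6T}\le\tr Y\s+\frac4{N\tr Y\s_0}.
$$
\end{lem}

Let $q(a)$ and $q(s|a)$ denote the marginal and conditional probabilities, and let $\e_a=\PP(r\ge K\,|\,a)$. If $q(a)=0$ or $\e_a=0$, we take $Y_a=0$. Otherwise, put
$$
m_s=\min\{q(s|a),\e_a/K\},\qquad M_a=\sum_sm_s,\qquad
u_a=\sum_{s:\,q(s|a)>0}\frac{m_s}{\sqrt{q(s|a)}}\ket s.
$$
Then $M_a\ge\e_a$. Indeed, either $m_s=\e_a/K$ for at least $K$ values of $s$, or $m_s=q(s|a)$ for all $s$ of rank at least $K$.

Since $\|u_a\|^2\le M_a$, the operator $Y_a=\lambda M_a^{-1}\ket{u_a}\bra{u_a}$ is a positive contraction for $0<\lambda\le1$. Its contribution to $\tr Y\s_0$ is $\lambda q(a)M_a\ge\lambda q(a)\e_a$. Its contribution to $\tr Y\s$ is $\lambda q(a)M_a^{-1}\sum_sm_s^2\le\lambda q(a)\e_a/K$. By the lemma,
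$$
\frac1{6T}\le\frac{\lambda\e}K+\frac4{N\lambda\e}.
$$
Choose $\lambda$ so that $\lambda\e=\min\{\e,\sqrt{K/N}\}$. Then the right-hand side is at most $5/(N\lambda\e)$, which is the required estimate. $\bl$

\medskip

{\bf Proof of Lemma \ref{test}.} Take an optimal algorithm and check its output. We get an algorithm with $T$ calls that accepts with probability at least $2/3$ for each $O_w$, and never accepts when $O_w$ is replaced by $I$. We may assume that its operations between calls are isometries and that it ends with a projective measurement.

Let $U_w\ket{a,s}=\chi_s(w)\ket{a,s}$ and $Y_w=U_wYU_w^*$. Since $Y$ is block diagonal, \eqref{dil} shows that $V^*(I\otimes Y_w)V$ is multiplication by the function
$$
y_w(x)\df\tr Y\s_{x+w}.
$$
Consider the computation with the oracle $I$, all environments included. Let $\psi_t$ be its state vector before the call number $t$, and let $\psi_{T+1}$ be the final vector. These vectors do not depend on $w$. Define $\phi_t$ in the same way, with the contraction $(I\otimes(I-Y_w))VO_w$ in place of $V$ at each call.

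The vector $\phi_{T+1}$ is obtained from the true final vector for $O_w$ by a contraction acting on the environments. Its rejecting component therefore has norm at most $3^{-1/2}$, and so $|\la\psi_{T+1},\phi_{T+1}\ra|\le3^{-1/2}$.

Since $(I-Y_w)^2\le I-Y_w$ and $O_w$ commutes with $y_w$, we have $\|\phi_{t+1}\|^2\le\|\phi_t\|^2-\|y_w^{1/2}\phi_t\|^2$. Hence
\begin{equation}\label{col}
\sum_{t=1}^T\|y_w^{1/2}\phi_t\|^2\le1.
\end{equation}
On the other hand,
$$
\la\psi_t,\phi_t\ra-\la\psi_{t+1},\phi_{t+1}\ra=\big\la\psi_t,\big(I-(I-y_w)O_w\big)\phi_t\big\ra.
$$
The operator on the right is diagonal in the basis $\ket{x,b}$. Its entry equals $y_w(x)$, except at $(w,1)$, where it equals $2-y_w(w)$. Thus it factors as $g_wy_w^{1/2}$ with a real function $g_w$ such that
$$
g_w(x,b)^2\le y_w(x)+\frac{4\,[x=w]}{\tr Y\s_0}.
$$
Summing over $t$, we obtain the product of the row $\{g_w\psi_t\}$ and the column $\{y_w^{1/2}\phi_t\}$. Since $\psi_1=\phi_1$, it follows from \eqref{col} that
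$$
\frac16\le\big(1-3^{-1/2}\big)^2\le\Big|\sum_{t=1}^T\la g_w\psi_t,y_w^{1/2}\phi_t\ra\Big|^2\le\sum_{t=1}^T\|g_w\psi_t\|^2.
$$
Now average over $w$ and observe that $N^{-1}\sum_wy_w(x)=\tr Y\s$ for every $x$. $\bl$

\begin{cor}\label{class}
If $\Phi(\ket0\bra1)=0$, then $Q(\Phi^{\otimes n})\ge N/60-1$.
\end{cor}

\Pf In this case $\Phi^{\otimes n}=\Phi^{\otimes n}\circ\Lambda_q$, where $q$ is uniform on $\{0\}\times G$. Hence $Q(\Phi^{\otimes n})\ge Q(\Lambda_q)$, and we can apply Theorem \ref{low} with $K=N/2$. $\bl$

\medskip

Theorems \ref{pauli} and \ref{low} also give a criterion for an arbitrary sequence of Pauli channels: $Q(\Lambda_q)=o(N)$ if and only if $r/N\to0$ in probability. To see this, take $K=\lceil\delta N\rceil$ with $\delta>0$ small. When the whole index register is dephased with probability $p$, the choices $K=1$ and $K=N/2$ recover the order $\sqrt N+pN$ found in \cite{Ro1}.

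\section{\bf The exponent for depolarizing noise}

We turn to the model of \cite{SC}. Let $\Phi_p$ apply each of the three nontrivial Pauli operators with probability $p/3$. Then $\Phi_p^{\otimes n}=\Lambda_q$ with $q=\nu^{\otimes n}$, where $\nu(0,0)=1-p$ and $\nu=p/3$ at the other points of $\Z_2^2$. Let $\underline\alpha(p)$ and $\overline\alpha(p)$ be the lower and upper limits of $n^{-1}\log Q(\Phi_p^{\otimes n})$ as $n\to\infty$. For $\theta\ge0$, put
$$
E(\theta)\df\log\left[\Big((1-p)^{\frac1{1+\theta}}+(p/3)^{\frac1{1+\theta}}\Big)^{1+\theta}+\frac{2^{1+\theta}p}3\right],
\qquad F(\theta)\df\frac{1+\theta+E(\theta)}{1+2\theta}.
$$
The two bounds below are related in the same way as the sphere packing and random coding bounds of information theory, see \cite{CK}.

\begin{thm}\label{expo}
If $0<p<3/4$, then
$$
\frac12<\min_{\theta\ge0}F(\theta)\le\underline\alpha(p)\le\overline\alpha(p)\le\min_{0\le\theta\le1}F(\theta)<1.
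$$
If $0.088\le p<3/4$, then $Q(\Phi_p^{\otimes n})=N^{\alpha(p)+o(1)}$, where $\alpha(p)=\min_{0\le\theta\le1}F(\theta)$.
\end{thm}

For example, $\alpha(0.1)\approx0.833$ and $\alpha(0.5)\approx0.978$. For $p=0.01$ both limits lie between $0.714$ and $0.722$.

\medskip

\Pf We have $2^{E(\theta)}=\sum_aJ_a^{1+\theta}$, where $J_a=\sum_s\nu(a,s)^{1/(1+\theta)}$. Clearly $E\ge0$, so that $F>1/2$. Since $1-p\ne p/3$, H\"older's inequality gives $E(\theta)<\theta$, and hence $F(\theta)<1$, for $\theta>0$. Also $F(0)=1$, and $F(\theta)\to1$ as $\theta\to\infty$ because $E(\theta)\ge\theta+\log(2p/3)$. Thus $F$ attains its minimum over $[0,\infty)$ at a critical point.

For the upper bound we use the argument of Ar\i kan \cite{Ar}. By the definition of the rank,
$$
r(a,s)\le\sum_{s'}\big(q(a,s')/q(a,s)\big)^{1/(1+\theta)},
$$
and so $\EE r^\theta\le N^{E(\theta)}$. If $0\le\theta\le1$, it follows that $\EE\min\{1,(r-1)/K\}\le K^{-\theta}N^{E(\theta)}$. Note that
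\begin{equation}\label{id}
1+E(\theta)-\theta(2F(\theta)-1)=F(\theta).
\end{equation}
Hence Theorem \ref{pauli} with $K=\lceil N^{2F(\theta)-1}\rceil$ gives $Q(\Phi_p^{\otimes n})\le CN^{F(\theta)}$.

For the lower bound, let $\nu'$ be any distribution on $\Z_2^2$. Denote by $H$ its conditional entropy of $s$ given $a$, and by $D$ its relative entropy with respect to $\nu$. Choose empirical distributions $\nu'_n$ of $n$ points that converge to $\nu'$, and consider the pairs $(a,s)\in G\times G$ with empirical distribution $\nu'_n$. They are equiprobable. By Stirling's formula, their total probability is $N^{-D+o(1)}$, and each $a$ that occurs is paired with the same number $M=N^{H+o(1)}$ of elements $s$. At least half of these elements have rank at least $\lceil M/2\rceil$. Theorem \ref{low} now yields
\begin{equation}\label{type}
\underline\alpha(p)\ge\min\Big\{\frac{1+H}2,\;1-D\Big\}.
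\end{equation}

Take $\nu'(a,s)=2^{-E(\theta)}J_a^\theta\,\nu(a,s)^{1/(1+\theta)}$. Differentiation shows that $H=E'(\theta)$. Since $\nu'(a,s)/\nu(a,s)=2^{-E(\theta)}\nu'(s|a)^{-\theta}$, we also have $D=\theta H-E(\theta)$. If $F'(\theta)=0$, then $H=2F(\theta)-1$, and by \eqref{id} both numbers in \eqref{type} are equal to $F(\theta)$. Therefore $\underline\alpha(p)\ge F(\theta)$ at every critical point of $F$. This proves the first assertion.

If $F'(1)\ge0$, then the minimum of $F$ over $[0,1]$ is attained at a critical point, and the second assertion follows. The condition $F'(1)\ge0$ means that $2(1-E(1))\ge3(1-E'(1))$. Put
$$
u=\frac{\sqrt{p/3}}{\sqrt{1-p}+\sqrt{p/3}}\in\Big(0,\frac12\Big),\qquad z=\frac{(1-2u)^2}{1+4u^2}.
$$
For $\theta=1$ we have $J_0^2=(1-2u+4u^2)^{-1}$ and $J_1^2=4u^2J_0^2$. Hence $1-E(1)=\log(1+z)$ and $1-E'(1)=(1-h(u))/(1+4u^2)$, and the condition becomes
\begin{equation}\label{crit}
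\frac{2\log(1+z)}z\ge\frac{3(1-h(u))}{(1-2u)^2}=\frac3{\ln2}\sum_{k\ge1}\frac{(1-2u)^{2k-2}}{2k(2k-1)}.
\end{equation}
As $p$ increases, $u$ increases and $z$ decreases. Thus the left-hand side increases and the right-hand side decreases. At $u=0.152$, which corresponds to $p=0.0879\ldots$, the two sides are $2.388\ldots$ and $2.385\ldots$. So \eqref{crit} holds for $0.088\le p<3/4$. $\bl$

\section{\bf Weak noise and distributions with limited independence}

The upper bound in Theorem \ref{expo} tends to $2/3$ as $p\to0$, and so a different algorithm is needed for weak noise. It will show that our lower bound is asymptotically sharp in this regime too.

\begin{thm}\label{small}
As $p\to0$, both $\underline\alpha(p)$ and $\overline\alpha(p)$ are equal to
$$
\frac12+(1+o(1))\,\frac{\log\log(1/p)}{4\log(1/p)}.
$$
\end{thm}

We borrow two ideas from \cite{SC}. Bit errors are removed by copying the index, and the oracle is called on vectors that correct phase errors while keeping a weight $m$ on the intended index. Distilling an ideal call from such vectors takes about $1/m$ calls. We avoid distillation and lose only the factor $1/\sqrt m$.

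\begin{thm}\label{des}
Let $q$ be a distribution on $G\times G$ and let $A\subset G$. Let $\mu$ be a probability distribution on $G$ such that $m\df\mu(0)>0$ and $\sum_x\mu(x)\chi_{s+s'}(x)=0$ for all distinct $s,s'\in A$. If $\PP(s\notin A)\le\sqrt{m/N}$, then $Q(\Lambda_q)\le C\sqrt{N/m}$.
\end{thm}

\Pf Put $\eta=\sqrt{m/N}$. Since $Q(\Lambda_q)\le N$, we may assume that $4/N\le\eta\le1/12$. Integrating $(\sum_{s\in A}\chi_s)^2$ with respect to $\mu$, we find that $m|A|\le1$.

Copy the index $x$ into a fresh register, make a call of the first kind on the copy, and add $x$ to the copy again. The copy now holds $a$ and can be discarded. In this way one call applies $Z^sS_w$ with a random $s$.

Let $\cL=\ell^2(G\cup\{\bot\})$. In $\ell^2(G)\otimes\cL$, consider the unit vectors
$$
\psi=\frac1{\sqrt N}\sum_x\ket{x,\bot},\qquad
\phi_v^\pm=\pm\sqrt m\,\ket{v,\bot}+\sum_{x\ne v}\sqrt{\mu(x+v)}\,\ket{x,v},\quad v\in G.
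$$
The operators $Z^s$ and $S_w$ act on the first factor. Each of the systems $\{Z^s\psi\}_{s\in A}$, $\{\phi_v^+\}_{v\in G}$ and $\{Z^s\phi_v^-\}_{s\in A,\,v\in G}$ is orthonormal. Let $\Pi$ be the orthogonal projection onto the span of the first system. Define
\begin{gather*}
B\ket\bot=\psi,\qquad B\ket v=(I-\ket\psi\bra\psi)\phi_v^+=\phi_v^+-\eta\psi,\\
R_sg=\la Z^s\psi,g\ra\ket\bot+\sum_v\la Z^s\phi_v^-,(I-\Pi)g\ra\ket v,\qquad s\in A,
\end{gather*}
inner products being linear in the second argument. Then $B^*B\le I$ and $\sum_{s\in A}R_s^*R_s\le I$. So there is an encoding channel that has $B$ among its Kraus operators, and a decoding channel that has all the $R_s$ among its Kraus operators.

A round consists of encoding, one call, and decoding. Among its Kraus operators are $\PP(s)^{1/2}M_s$, $s\in A$, where $M_s\df R_sZ^sS_wB$ is a contraction on $\cL$.

Fix $s\in A$ and put $f=\sum_v\la Z^s\phi_v^-,\Pi Z^s\ket{w,\bot}\ra\,\ket v$. The range of $\Pi$ lies in $\ell^2(G)\otimes\ket\bot$, and so $\|f\|=\sqrt{m|A|/N}\le N^{-1/2}$. Directly from the definitions,
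\begin{gather*}
R_sZ^s\psi=\ket\bot,\qquad
R_sZ^s\ket{w,\bot}=N^{-1/2}\ket\bot-\sqrt m\,\ket w-f,\\
R_sZ^s\phi_w^-=-\eta\ket\bot+\ket w+\sqrt m\,f.
\end{gather*}
Since $S_w\psi=\psi-2N^{-1/2}\ket{w,\bot}$ and $S_w\phi_w^+=\phi_w^-$, we obtain
$$
\big\|M_s\ket\bot-\ket\bot-2\eta\ket w\big\|\le4/N\le\eta,\qquad\big\|M_s\ket w-\ket w\big\|\le3\eta.
$$
Thus the vectors $g_j=\ket\bot+2j\eta\ket w$ satisfy $\|M_sg_j-g_{j+1}\|\le\eta+6j\eta^2$. As the $M_s$ are contractions, for all $s_1,\dots,s_t\in A$,
$$
|\bra wM_{s_t}\cdots M_{s_1}\ket\bot|\ge t\eta-3t^2\eta^2.
$$
Take $t=\lceil1/(12\eta)\rceil$. Then $1/12\le t\eta\le1/6$, and the right-hand side is at least $1/16$. If we start from $\ket\bot$ and measure after $t$ rounds, we get $w$ with probability at least $(1-\eta)^t/256>1/400$. It suffices to repeat this a bounded number of times and check the results. $\bl$

\medskip

{\bf Proof of Theorem \ref{small}.} Fix $\delta\in(0,1)$ and put $\lambda_\pm=(1\pm\delta)/(2\log(1/p))$.

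Apply \eqref{type} with $\nu'(0,1)=\lambda_-$ and $\nu'(0,0)=1-\lambda_-$. As $p\to0$, we have $H=h(\lambda_-)\to0$ and $D\to(1-\delta)/2$. So for small $p$,
$$
\underline\alpha(p)\ge\frac12+\frac{\lambda_-}2\log\frac1{\lambda_-}.
$$

For the opposite estimate we need a distribution with limited independence and a large atom. Much more precise results of this kind were obtained in \cite{PYY}; a short proof of the version below is given at the end. We write $|s|$ for the Hamming weight.

\begin{lem}\label{kwise}
If $1\le k\le n/144$, there is a probability distribution $\mu$ on $G$ such that $\sum_x\mu(x)\chi_s(x)=0$ for $0<|s|\le2k$ and
$$
\mu(0)\ge m_0\df\frac1{n+1}\Big(\frac k{2^{39}n}\Big)^k.
$$
\end{lem}

Let $k=\lceil\lambda_+n\rceil$ and $A=\{s:|s|\le k\}$. Then
$$
\PP(s\notin A)\le\binom nkp^k\le N^{h(\lambda_+)-(1+\delta)/2+o(1)},
\qquad m_0=N^{-\lambda_+(39+\log(1/\lambda_+))+o(1)}.
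$$
If $p$ is small enough, then $\PP(s\notin A)\le\sqrt{m_0/N}$ for all large $n$, and Theorem \ref{des} gives
$$
\overline\alpha(p)\le\frac12+\frac{\lambda_+}2\Big(39+\log\frac1{\lambda_+}\Big).
$$
As $p\to0$,
$$
\frac{\lambda_\pm}2\log\frac1{\lambda_\pm}=(1\pm\delta+o(1))\,\frac{\log\log(1/p)}{4\log(1/p)}.
$$
Since $\delta$ is arbitrary, the theorem follows. $\bl$

\medskip

{\bf Proof of Lemma \ref{kwise}.} Let $l=\lceil\sqrt{n/k}\,\rceil$ and $t_j=\lfloor n/2\rfloor+jl$ for $|j|\le k$. Then $|t_j-n/2|\le3\sqrt{nk}\le n/4$. By Lagrange interpolation, $P(0)=\sum_jc_jP(t_j)$ for all polynomials $P$ of degree at most $2k$, where
$$
|c_j|=\prod_{i\ne j}\frac{t_i}{|t_i-t_j|}\le\frac{n^{2k}}{l^{2k}(k!)^2}\le\Big(\frac{8n}k\Big)^k.
$$
Let $\omega$ be the uniform distribution on $G$, and let $\omega_t$ be the uniform distribution on $\{|x|=t\}$. Put
$$
\mu=\omega+m_0\Big(\omega_0-\sum_jc_j\omega_{t_j}\Big).
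$$
The mean of $\chi_s$ under $\omega_t$ is a polynomial in $t$ of degree at most $|s|$. Hence $\chi_s$ has the same integral with respect to $\mu$ and $\omega$ whenever $|s|\le2k$. Finally, $1-h(\frac12+y)\le4y^2$, and so
$$
\omega\{|x|=t_j\}\ge\frac{2^{-n(1-h(t_j/n))}}{n+1}\ge\frac{2^{-36k}}{n+1}\ge m_0|c_j|.
$$
Thus $\mu\ge0$. Since no $t_j$ is zero, $\mu(0)\ge m_0$. $\bl$

\end{document}
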